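\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\coeff}{\mathrm{coeff}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Anti-concentration of polynomials: short proofs of dimension-free variance and Fourier bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glazer and Mikulincer proved that the variance of a degree $d$ polynomial in independent random variables is bounded from below, uniformly in the dimension, in terms of its top-degree coefficients. We give a short, self-contained proof. The general case is an induction on the number of variables. For log-concave variables, we write each coordinate as $A+B\cos\Theta$, with $\Theta$ a uniform angle, and apply Parseval's identity. This needs only unimodality and improves the constant from $2^{-15d}$ to $2\cdot 8^{-d}$. We also give short proofs of their two companion theorems, on $L_p$ balls and on the decay of Fourier coefficients.
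\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\RR^n$. The distinct entries of the tensor power $X^{\otimes d}$ are the monomials of degree $d$ in the coordinates of $X$. They can be strongly correlated even when the coordinates are independent, and one would like to know that their covariance matrix does not degenerate as $n$ grows. Its least eigenvalue is the minimum of $\Var(f(X))$ over homogeneous polynomials $f$ of degree $d$ whose coefficients form a unit vector. The question is therefore one of anti-concentration.

Glazer and Mikulincer \cite{GM22} answered it for product measures, for polynomials that need not be homogeneous. From this theorem they derived estimates on $L_p$ balls and a van der Corput lemma in high dimensions. The purpose of this note is to simplify the proofs. In brief:
\begin{itemize}
\item We prove the variance bound for product measures in full, with a better constant. The proof constructs no orthogonal polynomials and uses no estimates on log-concave densities. It is contained in Sections \ref{sec:line} and \ref{sec:product}.
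\item We deduce the bound on $L_p$ balls from an exact identity, in all dimensions at once.
\item We prove the van der Corput estimate directly, using neither the variance bound nor the Carbery--Wright inequality.
\end{itemize}

\section{Main results and related work}

\subsection{Notation and conventions}

Polynomials have real coefficients, and $d\geq1$ throughout. For a multi-index $I=(I_1,\dots,I_n)$ we use the usual symbols $|I|$, $I!$, $x^I$ and $\partial^I$. Given $f(x)=\sum_I\alpha_Ix^I$ and $r\geq 0$, we follow \cite{GM22} and set
\[
\coeff_r^2(f):=\sum_{|I|=r}\alpha_I^2 .
\]
A random variable that is not square integrable has variance $+\infty$. A measure is \emph{isotropic} if it has mean zero and identity covariance. A density on $\RR$ is \emph{unimodal}, with mode $m$, if it is non-decreasing to the left of $m$ and non-increasing to the right of $m$. Every log-concave density is unimodal.

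\subsection{Variance bounds}

The following statement contains the main theorem of Glazer and Mikulincer, \cite[Theorem 1]{GM22}.

\begin{theorem}\label{thm:product}
Let $X=(X_1,\dots,X_n)$ have independent coordinates and let $f:\RR^n\to\RR$ be a polynomial of degree $d$.
\begin{enumerate}
\item If the coordinates have a common law $\mu$ whose support has more than $d$ points, then
\[
\Var(f(X))\geq C_{\mu,d}\cdot\coeff_d^2(f),
\]
where $C_{\mu,d}>0$ depends only on $\mu$ and $d$.
\item If each coordinate has variance one and a unimodal density, in particular if each is isotropic and log-concave, then
\[
\Var(f(X))\geq 2\cdot8^{-d}\cdot\coeff_d^2(f).
\]
If the densities are also even, $8^{-d}$ may be replaced by $2^{-d}$.
\end{enumerate}
\end{theorem}

The Gaussian case was treated earlier in \cite[Lemma 5]{EMS21}. The only proof of the general case that we know is the original one; the later papers \cite{Kos25,GM26} use the theorem as an input. That proof builds the orthonormal polynomials of $\mu$ and expands $f$ in their tensor products. For Item (2) it must then bound their normalizing constants in every degree. It does so by comparing $\mu$ with the uniform measure on a short interval, through pointwise density bounds of Lov\'asz and Vempala \cite{LV07}, and then computing with Legendre polynomials. The resulting constant is $2^{-15d}$.

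Our proof of Item (2) replaces these steps by an exact representation $X_i=A_i+B_i\cos\Theta_i$. It turns the top-degree coefficients of $f$ into Fourier coefficients, and the only quantity left to estimate is $\EE[B_i^2]$. From \cite{GM22} we keep the observation that a multi-index of length at most $d$ cannot dominate a different multi-index of length $d$.

The representation combines two classical facts: Khinchin's description of unimodal laws as mixtures of uniform laws (see \cite{DJ88}), and Archimedes' theorem on projections of the sphere. Reading a leading coefficient from the substitution $x=\cos\theta$ is familiar from Chebyshev's extremal problem. The closest precedent in the present subject is the work of Kosov \cite{Kos25}. He reduces regularity estimates for product measures to the cube, by the mixture technique of \cite{BCG14}, and on the cube he invokes \cite[Theorem 1]{GM22}.

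For $p\geq1$, let $\tilde B_{p,n}$ be the dilate of the unit ball of $\|\cdot\|_p$ in $\RR^n$ whose uniform measure is isotropic. Theorem \ref{thm:product} gives an explicit form of \cite[Theorem 2]{GM22}.

\begin{theorem}\label{thm:balls}
Let $X$ be uniform on $\tilde B_{p,n}$ and let $f$ be a homogeneous polynomial of degree $d$. Then
\[
\EE[f(X)^2]\geq 2^{1-d}\exp\left(-\frac{2d(d-1)}{np}\right)\coeff_d^2(f).
\]
\end{theorem}

Since $np\geq1$, the constant is bounded from below in terms of $d$ alone. The proof in \cite{GM22} combines the Carbery--Wright inequality \cite{CW01} with estimates for negative moments of the norm, and treats small $n$ separately. We use instead that the moments of a given degree on the ball are proportional to those of a product measure. This fact is well known \cite{SZ90,BGMN05}, and it is also the first step of the finer analysis in \cite{GM26}.

\subsection{Fourier decay}

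\begin{theorem}\label{thm:vdc}
Let $X$ have independent coordinates with unimodal densities bounded by $1$, and let $f(x)=\sum_I\alpha_Ix^I$ have degree $d$. If $|I|=d$ and $\alpha_I\neq0$, then for every $t\neq0$,
\[
\left|\EE\, e^{\ii tf(X)}\right|\leq\frac{32d}{\left(I!\,|\alpha_I|\,|t|\right)^{1/d}}.
\]
\end{theorem}

An isotropic log-concave density on $\RR$ is bounded by $1$ \cite[Lemma 5.5]{LV07}. Choosing the largest $|\alpha_I|$ and discarding $I!$ therefore recovers \cite[Theorem 5]{GM22}, including its linear dependence on $d$.

Estimates that depend on the dimension go back to \cite{CCW99}. Kosov \cite{Kos25} has shown that the largest coefficient in \cite[Theorem 5]{GM22} may be replaced by $\coeff_d(f)$. We do not recover that improvement, whose proof uses localization, the Carbery--Wright inequality and the variance bound. Our argument rests on a classical one-variable inequality for logarithmic derivatives.

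\subsection{Further discussion}

Exponential decay in Item (2) of Theorem \ref{thm:product} cannot be avoided. If $T_d$ is the Chebyshev polynomial, then $2(\sqrt3/2)^dT_d(x/\sqrt3)$ is monic, and its variance under the uniform law on $[-\sqrt3,\sqrt3]$ is at most $4(3/4)^d$. The best constant for log-concave laws thus lies between $2\cdot8^{-d}$ and $4(3/4)^d$. We do not know whether the uniform law is extremal.

\section{Measures on the line}\label{sec:line}

Each item of Theorem \ref{thm:product} relies on one fact about a single random variable. For a probability measure $\mu$ on $\RR$, put $m_k=\int x^kd\mu$ if $x^k$ is integrable, and $m_k=0$ otherwise.

\begin{lemma}\label{lem:form}
If the support of $\mu$ has more than $d$ points, there is $c\in(0,1]$ such that every $q(x)=\sum_{k=0}^da_kx^k$ satisfies
\[
\int q^2d\mu\geq\Big(\sum_{k=0}^dm_ka_k\Big)^2+c\sum_{k=1}^da_k^2 .
\]
\end{lemma}

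\begin{proof}
Let $T$ be a bounded open interval containing $d+1$ points of the support. The quadratic form $\int_Tq^2d\mu$ in $(a_0,\dots,a_d)$ is positive definite, so it is at least $c\sum_{k=0}^d a_k^2$ for some $c\in(0,1]$. We may assume that $q\in L^2(\mu)$, in which case its mean is $\bar q=\sum_k m_ka_k$. Now write $\int q^2d\mu=\bar q^{\,2}+\int(q-\bar q)^2d\mu$ and apply the preceding bound to $q-\bar q$.
\end{proof}

\begin{lemma}\label{lem:cos}
A random variable with variance one and a unimodal density $\rho$ has the law of
\[
A+B\cos\Theta,
\]
where $\Theta$ is uniform on $[0,2\pi]$ and independent of the pair $(A,B)$, and $\EE[B^2]\geq\frac12$. If $\rho$ is even, one can take $\EE[B^2]=2$.
\end{lemma}

\begin{proof}
Choose a point $(\xi,H)$ uniformly under the graph of $\rho$, so that $\xi$ has density $\rho$. Given $H$, the variable $\xi$ is uniform on the interval $\{\rho>H\}$. Let $A$ be its midpoint and $L$ its half-length. Then $\xi=A+LU$, with $U$ uniform on $[-1,1]$ and independent of $(A,L)$. The closure of the interval contains the mode $m$, so $|A-m|\leq L$ and
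\[
1=\Var(A)+\tfrac13\EE[L^2]\leq\tfrac43\EE[L^2].
\]
If $\rho$ is even, then $A=0$ and $\EE[L^2]=3$.

Take $V$ uniform on $[-1,1]$ and $\Theta$ uniform on $[0,2\pi]$, independent of each other and of $(A,L)$. Then $\sqrt{1-V^2}\cos\Theta$ has the law of $U$. This is Archimedes' theorem; explicitly, the density at $u\in(-1,1)$ is
\[
\frac1{2\pi}\int_{v^2<1-u^2}\frac{dv}{\sqrt{1-u^2-v^2}}=\frac12 .
\]
So we may take $B=L\sqrt{1-V^2}$, for which $\EE[B^2]=\frac23\EE[L^2]$.
\end{proof}

\section{Anti-concentration}

\subsection{Independent coordinates -- Proof of Theorem \ref{thm:product}}\label{sec:product}

We may assume that $f(X)$ is square integrable.

\begin{proof}[Proof of Item (1)]
Let $c$ be as in Lemma \ref{lem:form}. We show by induction on $n$ that
\begin{equation}\label{eq:induction}
\EE[g^2]\geq c^r\coeff_r^2(g)\qquad\text{whenever }0\leq r\leq d\text{ and }\deg g\leq r,
\end{equation}
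where polynomials inside an expectation are evaluated at $X$. For $n=0$ the polynomial is constant and this is clear. For $n\geq1$, write $g=\sum_{k=0}^rx_n^k\,g_k(x_1,\dots,x_{n-1})$, with $\deg g_k\leq r-k$. The polynomial $\sum_km_kg_k$ has degree at most $r$ and the same terms of degree $r$ as $g_0$. Lemma \ref{lem:form} in the last variable, followed by the induction hypothesis, gives
\[
\EE[g^2]\geq\EE\Big[\Big(\sum_{k=0}^rm_kg_k\Big)^2\Big]+c\sum_{k=1}^r\EE[g_k^2]
\geq c^r\sum_{k=0}^r\coeff_{r-k}^2(g_k)=c^r\coeff_r^2(g).
\]
Taking $g=f-\EE[f]$ and $r=d$ in \eqref{eq:induction} proves the claim with $C_{\mu,d}=c^d$.
\end{proof}

\begin{proof}[Proof of Item (2)]
By Lemma \ref{lem:cos} we may take $X_i=A_i+B_i\cos\Theta_i$, with independent triples $(A_i,B_i,\Theta_i)$. Condition on $A=(A_i)_{i\leq n}$ and $B=(B_i)_{i\leq n}$. Then
\[
f(X)=\sum_{|J|\leq d}\alpha_J\prod_{i=1}^n\Big(A_i+\frac{B_i}2e^{\ii\Theta_i}+\frac{B_i}2e^{-\ii\Theta_i}\Big)^{J_i}
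\]
is a trigonometric polynomial in a uniform point $\Theta$ of the torus. Fix a multi-index $I$ with $|I|=d$. The term indexed by $J$ contributes to the frequencies $\pm I$ only if $J_i\geq I_i$ for all $i$, which forces $J=I$. The Fourier coefficients at $I$ and at $-I$ are therefore both $\alpha_I\prod_i(B_i/2)^{I_i}$. By Parseval's identity, the conditional variance is the sum of the squared moduli of the coefficients at all non-zero frequencies. Hence
\[
\Var(f(X))\geq\EE\big[\Var(f(X)\mid A,B)\big]\geq2\sum_{|I|=d}\alpha_I^2\prod_{i=1}^n\EE\big[(B_i^2/4)^{I_i}\big].
\]
By Jensen's inequality, $\EE[(B_i^2/4)^{I_i}]\geq(\EE[B_i^2]/4)^{I_i}$. Each product is thus at least $8^{-d}$, and at least $2^{-d}$ when the densities are even.
\end{proof}

\subsection{$L_p$ balls -- Proof of Theorem \ref{thm:balls}}

\begin{proof}
Let $R>0$ be independent of $X$, with density proportional to $r^{n+p-1}e^{-r^p}$, and let $z$ be the $\|\cdot\|_p$-radius of $\tilde B_{p,n}$. The density of $RX/z$ at $x$ is proportional to
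\[
\int_{\|x\|_p}^\infty r^{-n}\,r^{n+p-1}e^{-r^p}dr=\frac1p\,e^{-\|x\|_p^p}.
\]
So the isotropic vector $Z=RX/\sqrt{\EE[R^2]}$ has independent coordinates with even unimodal densities. By homogeneity and Theorem \ref{thm:product},
\begin{equation}\label{eq:ball}
\frac{\EE[R^{2d}]}{\EE[R^2]^d}\,\EE[f(X)^2]=\EE[f(Z)^2]\geq2^{1-d}\coeff_d^2(f).
\end{equation}
For $s\geq0$, put $\varphi(s)=\log\EE[R^s]=\log\Gamma(1+\frac{n+s}p)-\log\Gamma(1+\frac np)$. From the series $(\log\Gamma)''(x)=\sum_{j\geq0}(x+j)^{-2}$ we get
\[
\varphi''(s)=\sum_{j\geq1}\frac1{(n+s+jp)^2}\leq\frac1{np}.
\]
Thus $\psi(s)=\varphi(s)-\frac{s^2}{2np}$ is concave and vanishes at $0$, so $\psi(2d)\leq d\psi(2)$. This says that the ratio in \eqref{eq:ball} is at most $\exp\big(\frac{2d(d-1)}{np}\big)$.
\end{proof}

\section{The van der Corput estimate}

This section is independent of the previous two. Its first lemma is a classical weak-type inequality, of the kind due to Boole, Kolmogorov and Loomis (see \cite{Loo46}). We include the standard complex-analytic argument.

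\begin{lemma}\label{lem:logder}
If $q\neq0$ is a polynomial on $\RR$ of degree at most $k$ and $s>0$, then the set $\{|q'|>s|q|\}$ has Lebesgue measure at most $2\pi k/s$.
\end{lemma}

\begin{proof}
We may assume that $\deg q=k\geq1$. List the roots of $q$, replacing those in the upper half-plane by their conjugates, as $z_1,\dots,z_k$. Put $G(z)=\sum_j\ii/(z-z_j)$. Away from the roots, $\operatorname{Im}G=q'/q$ on $\RR$, and $\operatorname{Re}G\geq0$ on the closed upper half-plane. The rational function $F=G/(G+s)$ is therefore bounded on that half-plane and has no poles there. At infinity, $F(z)=\frac{\ii k}{sz}+O(|z|^{-2})$. Cauchy's theorem on large half-discs gives
\[
\frac{\pi k}s=\int_\RR\operatorname{Re}F\,dx=\int_\RR\frac{|G|^2+s\operatorname{Re}G}{|G|^2+2s\operatorname{Re}G+s^2}\,dx .
\]
The integrand is non-negative, and it is at least $\frac12$ wherever $|G|\geq s$. Since $|G|\geq|q'/q|$, the claim follows.
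\end{proof}

Applying this along a chain of partial derivatives gives a sublevel estimate, which takes the place of the Carbery--Wright inequality.

\begin{lemma}\label{lem:sublevel}
Let $X$ have independent coordinates with densities bounded by $1$. Let $g$ be a polynomial of degree $k\geq1$, let $|J|=k$, and suppose that the constant $a=|\partial^Jg|$ is not zero. Then for every $\eps>0$,
\[
\PP(|g(X)|\leq\eps)\leq8\pi k\,(\eps/a)^{1/k}.
\]
\end{lemma}

\begin{proof}
Choose $g=g_0,g_1,\dots,g_k=\partial^Jg$, each a first-order partial derivative of the previous one. Almost surely none of them vanishes at $X$. Put $R_j=|g_j(X)/g_{j-1}(X)|^{1/2}$. Conditioning on all coordinates except the one differentiated at step $j$, Lemma \ref{lem:logder} gives $\PP(R_j>u)\leq2\pi k/u^2$. Let $E=\{|g(X)|\leq\eps\}$ and $w=\PP(E)$. On $E$ we have $R_1\cdots R_k\geq(a/\eps)^{1/2}$. By the inequality of arithmetic and geometric means,
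\[
w\Big(\frac a\eps\Big)^{\frac1{2k}}\leq\frac1k\sum_{j=1}^k\EE[R_j\mathbf 1_E]\leq\int_0^\infty\min\Big(w,\frac{2\pi k}{u^2}\Big)du=\sqrt{8\pi kw}.
\]
Squaring gives the result.
\end{proof}

What remains is the usual splitting according to the size of one derivative.

\begin{proof}[Proof of Theorem \ref{thm:vdc}]
Relabel the coordinates so that $I_1\geq1$, and set
\[
a=I!\,|\alpha_I|,\qquad\delta=(a|t|)^{-1/d},\qquad\eps=a\delta^{d-1}=\frac1{|t|\delta}.
\]
The event $\{|\partial_1f(X)|<\eps\}$ has probability at most $8\pi d\delta$. Indeed, it is empty when $d=1$, and otherwise Lemma \ref{lem:sublevel} applies to $\partial_1f$ with $k=d-1$.

For the complementary event, fix $x_2,\dots,x_n$ and let $q(x)=f(x,x_2,\dots,x_n)$. Up to finitely many points, $S=\{|q'|\geq\eps\}$ is a disjoint union of at most $3d$ intervals on which $q'$ is monotone and of constant sign. This is clear if $q'$ is constant, and otherwise follows by cutting the line at the zeros of $q''$ and $q'\pm\eps$. If $[u,v]$ lies in one of these intervals, integration by parts gives
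\[
\left|\int_u^ve^{\ii tq}dx\right|\leq\frac1{|t|}\left(\frac1{|q'(u)|}+\frac1{|q'(v)|}+\left|\frac1{q'(u)}-\frac1{q'(v)}\right|\right)\leq\frac2{|t|\eps}=2\delta .
\]
The density $\rho$ of $X_1$ is at most $1$, and $\{\rho>h\}$ is a bounded interval for $h>0$. Hence
\[
\left|\int_Se^{\ii tq}\rho\,dx\right|\leq\int_0^1\left|\int_{S\cap\{\rho>h\}}e^{\ii tq}dx\right|dh\leq6d\delta .
\]
Averaging over $x_2,\dots,x_n$ and adding the two contributions, we obtain $|\EE\, e^{\ii tf(X)}|\leq(8\pi+6)d\delta\leq32d\delta$.
\end{proof}

\end{document}
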